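\documentclass[reqno]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\hfill$\Box$\bigskip}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title{The minimum booksize of dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The booksize of a graph is the largest number of triangles on one of its edges. Let $\beta(n,m)$ be the least booksize of a graph with $n$ vertices and $m$ edges. In this paper

1) we determine $\beta(n,m)$ asymptotically for all $m\geq c_0n^2$, where $c_0<1/2$ is an absolute constant. Between consecutive Tur\'an densities the answer is an explicit algebraic function of $m/n^2$;

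2) we describe all graphs attaining our lower bound, and so find $\beta(n,cn^2)$ exactly for a dense set of $c\in(c_0,1/2)$ and infinitely many $n$;

3) we show that one edge more than in the $k$-partite Tur\'an graph forces booksize $(1-2/k+j_k+o(1))n$, and no more, where $j_k\sim6/k^4$ as $k\to\infty$.
\end{abstract}

\section{Introduction}

We follow the notation of \cite{Bol} and \cite{BN}. In particular, $G(n,m)$ stands for a graph with $n$ vertices and $m$ edges, and $\Gamma(u)$ is the neighbourhood of a vertex $u$. We set $\Gamma'(u)=V(G)\setminus\Gamma(u)$, so that $u\in\Gamma'(u)$. The size of the $k$-partite Tur\'an graph of order $n$ is $t_k(n)$. For real $y$ we put $y^+=\max\{y,0\}$ and $y^-=\max\{-y,0\}$.

A \emph{book} is a family of triangles with an edge in common, and the \emph{booksize} $bk(G)$ is the largest number of triangles in a book of $G$. The question of how large a book is forced by a given number of edges goes back to Erd\H{o}s \cite{Erd}. In the form given by Erd\H{o}s, Faudree and Rousseau \cite{EFR}, it asks for
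\[
\beta(n,m)=\min\{bk(G):G=G(n,m)\}.
\]
Edwards \cite{Edw} and Khad\v{z}iivanov and Nikiforov \cite{KhNi} proved that $\beta(n,m)>n/6$ for $m>n^2/4$. Bollob\'as and Nikiforov \cite{BN} computed $\beta(n,cn^2)$ for a sequence of values $c=(r-1)/3r$. Later work has dealt mainly with the interplay of books and triangles at $m=n^2/4$ (see \cite{Mub}, \cite{CFS}, \cite{CMW}). As far as we know, the asymptotic value of $\beta(n,cn^2)$ has not been found on any interval of $c>1/4$, nor for any $c>1/3$ other than the Tur\'an densities.

Our purpose is to solve the problem for all densities above an absolute constant. The extremal graphs differ from the regular product graphs that gave the best bounds so far. They consist of a Tur\'an graph and one smaller class joined to it in a random-like way.

In Section 2 we state the main theorem, construct the extremal graphs and draw some consequences. In Section 3 we show that a dense graph without large books is almost covered by disjoint large independent sets. In Section 4 we use this to prove the lower bound. The problem remains open for the smaller densities.

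\section{The value of $\beta(n,m)$ for dense graphs}

The lower bound used in \cite{BN} is Edwards's inequality $bk(G)\geq2m/n-n/3$. It is attained by blow-ups of the tensor product $K_3\times K_r$, an example from \cite{EFR}. Erd\H{o}s, Faudree and Gy\H{o}ri \cite{EFG} considered products of several complete graphs, and conjectured that they minimize the booksize for a given minimum degree. These are also the best constructions for $\beta(n,m)$ recorded by Falgas-Ravry, Markstr\"om and Zhao \cite[Section 4.1]{FMZ}. We shall use a different family.

For $k\geq3$ and $0\leq q\leq1/k$ set $p=1-q$ and
\[
\omega=\frac{1-(k-1)q}{p^2},\qquad
x_k(q)=\frac{k(k-1+2p\omega)}{(k+\omega)^2},\qquad
b_k(q)=\frac{(k-1)p}{k+\omega}.
\]

\begin{example}\label{ex}
Let $\cH_k(q)$ consist of the graphs whose vertices can be split into independent sets $V_0,V_1,\dots,V_k$ with $|V_1|=\dots=|V_k|$ and $|V_0|=\omega|V_1|$ so that

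(a) every vertex of $V_0$ has exactly $p|V_i|$ neighbours in $V_i$, for $1\leq i\leq k$;

(b) for $1\leq i<j\leq k$, any $u\in V_i$ and $v\in V_j$ are adjacent and have exactly $p^2|V_0|$ common neighbours in $V_0$.
\end{example}

Since $k-2+p^2\omega=(k-1)p$, every edge of such a graph lies in exactly $(k-1)p|V_1|$ triangles. Thus a member of $\cH_k(q)$ of order $n$ has $x_k(q)n^2/2$ edges and booksize $b_k(q)n$.

If $q=\ell/N$ is rational, then $\cH_k(q)$ has arbitrarily large members. Indeed, label the vertices of $V_0$ evenly by the elements of $\mathbb{Z}_N^k$, and those of every other class evenly by the elements of $\mathbb{Z}_N$. Join a vertex labelled $(u_1,\dots,u_k)$ to a vertex of $V_i$ labelled $v$ unless $u_i-v\in\{1,\dots,\ell\}$.

We have $x_k(0)=1-1/(k+1)$ and $x_k(1/k)<1-1/k-k^{-5}$. For $x$ between $x_k(1/k)$ and $x_k(0)$, let $q_k(x)$ be the least $q\geq0$ with $x_k(q)=x$, and put
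\[
B_k(x)=b_k(q_k(x)).
\]
Recall that
\begin{equation}\label{turan}
t_k(n)\geq\left(1-\frac1k\right)\frac{n^2}{2}-\frac k8 ,
\end{equation}
so $B_k(x)$ is defined in the following theorem, our main result.

\begin{theorem}\label{main}
There is an absolute constant $k_0$ with the following property. Let $k\geq k_0$, $n\geq k^4$ and $t_k(n)<m\leq t_{k+1}(n)$, and set $x=2m/n^2$. Then every graph $G=G(n,m)$ satisfies
\begin{equation}\label{lower}
bk(G)\geq B_k(x)\,n,
\end{equation}
with equality if and only if $G\in\cH_k(q_k(x))$. Moreover, for fixed $k$ and $n\to\infty$, uniformly in $m$,
\begin{equation}\label{asym}
\beta(n,m)=B_k(x)\,n+o(n).
\end{equation}
\end{theorem}

The elementary bound $bk(G)\geq4m/n-n$ covers the case $k\to\infty$, so the theorem gives $\beta(n,m)$ up to $o(n)$ for all $m>t_{k_0}(n)$.

From now on, unless stated otherwise, $k$ is sufficiently large, the constants in $O(\cdot)$ are absolute, and $o(y)$ denotes a quantity of absolute value at most $\epsilon_ky$, where $\epsilon_k\to0$ depends on $k$ alone.

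It is convenient to parametrize Example \ref{ex} by the size $t$ of $V_0$, in a unit in which the other classes have size $s$ close to $1$. Put
\begin{equation}\label{model1}
\alpha=s-1+tq,\qquad\alpha_0=t-1+ksq,\qquad\cM=ks+t,\qquad\cI=ks\alpha+t\alpha_0,
\end{equation}
and consider the equations
\begin{equation}\label{model2}
2\alpha=tq^2,\qquad\alpha+\alpha_0=(s+t)q.
\end{equation}
Set $w_0=3/(2k)$ and $\varphi(t)=t(1-t)(3+t)/2$. Note that $\varphi<0.4398$ on $[0,1]$.

\begin{lemma}\label{curve}
Equations (\ref{model2}) have an analytic solution $s=s(t)$, $q=q(t)$ on $[0,1]$ with the following properties.

(i) $q$ is strictly decreasing, $kq=(1+O(1/k))(1-t)$, and $k\cI=(1+O(1/k))\varphi(t)$.

(ii) On $[w_0,1]$ we have $q\leq1/k$, $t=\omega s$, $1-2/\cM=b_k(q)$ and $1-(\cM+\cI)/\cM^2=x_k(q)$.

(iii) On $[w_0,1]$ we have $\cM-k\geq t^2/2$ and $\cM'\geq t$, and $x_k(q(t))$ is strictly increasing. If $t=c/k$ with $3/2\leq c\leq3$, then
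\[
\cM=k+\frac{c^2-c/2+o(1)}{k^2},\qquad x_k(q)=1-\frac1k+\frac{c^2-2c+o(1)}{k^4}.
\]

(iv) On $[w_0,1]$ the function $\kappa=1+(k-1)\cI'/\cM'$ satisfies
\[
\kappa(1)=0,\qquad\kappa'\leq-\frac32+o(1),\qquad\kappa\leq1+\frac{9/10+o(1)}{t}.
\]
Also $t\kappa=\frac34(1-t^2)+o(1)$ for $t\geq2/3$.
\end{lemma}

\begin{proof}
Equations (\ref{model2}) are equivalent to
\begin{equation}\label{model3}
s=1-tq+tq^2/2,\qquad t+s+(k-1)sq=2.
\end{equation}
With $h=1/k$ and $\theta=kq$ they become
\[
s=1-ht\theta(1-h\theta/2),\qquad\theta\bigl((1-h)s-ht(1-h\theta/2)\bigr)=1-t.
\]
The implicit function theorem gives a solution analytic in $(t,h)$ near $[0,1]\times\{0\}$, with
\[
\theta=(1-t)\bigl(1+h(1+2t-t^2)+O(h^2)\bigr).
\]
Since $k\cI=t\theta(s\theta/2+s+t-ht\theta/2)$, we obtain (i), and also $\theta<1$ for $t\geq w_0$. From (\ref{model3}) and (\ref{model1}) we get
\[
tp^2=s(1-(k-1)q),\qquad\cM-2=(k-1)ps,\qquad\cM+\cI=ks^2+t^2+2kstq,
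\]
which gives (ii).

Next, $\cM-k=t\zeta$, where $\zeta=1-\theta+h\theta^2/2=t-h/2+O(ht+h^2)$. By analyticity $\zeta'=1+O(h)$ and $\cM''=2+O(h)$, and the first two derivatives of $k\cI$ differ from those of $\varphi$ by $O(h)$. Hence on $[w_0,1]$ we have $\cM-k\geq t^2/2$ and $\cM'=2t-h/2+O(ht)$. Consequently
\[
(5/3-o(1))t\leq\cM'\leq(2+o(1))t,\qquad k(\cI''\cM'-\cI'\cM'')=-3-3t^2+O(h).
\]
As $\varphi'=(3-4t-3t^2)/2$, this proves all of (iv) except $\kappa(1)=0$. For the latter, fix $k$ and let $q\to0$. To first order (\ref{model3}) gives $s=1-q$ and $t=1-(k-2)q$, so $\cM=k+1-2(k-1)q$ and $\cI=2q$. Thus $\cI'/\cM'=-1/(k-1)$ at $t=1$.

Finally, $\cI'/\cM'\leq3/5+o(1)$ on $[w_0,1]$, so the derivative of $1-(\cM+\cI)/\cM^2$ is positive. The expansions in (iii) follow from those of $\zeta$ and $\cI$, because
\[
x_k(q)-1+1/k=\bigl(\cM(\cM-k)/k-\cI\bigr)/\cM^2 .
\]
\end{proof}

By (\ref{turan}) and Lemma \ref{curve}(iii), under the hypotheses of Theorem \ref{main} there is a unique $w^*$ with
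\begin{equation}\label{wstar}
w_0<w^*\leq1,\qquad q_k(x)=q(w^*).
\end{equation}

\begin{proof}[Proof of the upper bound in (\ref{asym})]
Here $k$ is fixed and $n\to\infty$. Fix $\eta>0$ and let $q=q_k(x)$. If $q\leq\eta$, take $m$ edges of the $(k+1)$-partite Tur\'an graph, whose booksize is at most $b_k(0)n+2$.

Otherwise take classes with the proportions of $\cH_k(q-\eta)$, up to rounding. Join $V_1,\dots,V_k$ completely to each other, and join each vertex of $V_0$ to each vertex outside $V_0$ independently with probability $1-q+\eta$. By Chernoff's inequality, with high probability this graph has $(x_k(q-\eta)+o(1))n^2/2$ edges and booksize $(b_k(q-\eta)+o(1))n$. Since $x_k$ is continuous and strictly decreasing on $[0,q(w_0)]$, there are more than $m$ edges, and we delete the surplus. Now let $\eta\to0$.
\end{proof}

Inequality (\ref{lower}) and its equality case are proved in Section 4. Theorem \ref{main} and Example \ref{ex} give exact values of $\beta$.

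\begin{corollary}
Let $k\geq k_0$. For a dense set of $x$ in $(1-1/k,\,1-1/(k+1))$ there are infinitely many $n$ with $\beta(n,xn^2/2)=B_k(x)n$.\hfill$\Box$
\end{corollary}

By Lemma \ref{curve}(iii), the density $1-1/k$ corresponds to $t=(2+o(1))/k$, where $\cM=k+(3+o(1))/k^2$. This yields the analogue of the $n/6$ theorem at the higher Tur\'an thresholds.

\begin{corollary}
For $k\geq k_0$ we have $\lim_{n\to\infty}\beta(n,t_k(n)+1)/n=B_k(1-1/k)$, and
\[
B_k(1-1/k)=1-\frac2k+\frac{6+o(1)}{k^4}.
\]
\end{corollary}

Our graphs beat all regular graphs, and in particular the products of \cite{EFR} and \cite{EFG}, at every non-Tur\'an density $x>4/5$. Put
\[
L_k(x)=\frac{2(k-1)}{k}\,x-\frac{k-1}{k+1};
\]
for $k=2$ this is Edwards's bound.

\begin{proposition}
Let $k\geq5$ be any integer and let $1-1/k<x<1-1/(k+1)$. Every graph of order $n$ and minimum degree at least $xn$ has booksize at least $L_k(x)n$, whereas $B_k(x)<L_k(x)$.
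\end{proposition}

\begin{proof}
The first assertion is a standard count. By Tur\'an's theorem the graph contains a $K_{k+1}$. A vertex with $j$ neighbours in it forms triangles with $\binom j2\geq(k-1)j-\binom k2$ of its edges. Summing over all vertices gives $\binom{k+1}2bk(G)\geq(k^2-1)xn-\binom k2n$, as required.

For the second assertion, direct expansion gives
\[
L_k(x_k(q))-b_k(q)=\frac{(k-1)q^2f(q)}{(k+1)p^4(k+\omega)^2},
\]
where
\[
f(q)=3k-13-(k-7)(k+2)q-(k^2+5k+5)q^2+k(k+1)q^3.
\]
For $0<q\leq1/k$, the value $f(q)$ is at least $2+14q-55q^2$ if $k=5$, at least $5-71q^2$ if $k=6$, and at least $2k-10$ if $k\geq7$. In each case it is positive.
\end{proof}

For $k\leq4$ we have $f(0)<0$, while blow-ups of $K_{k+1}\times K_r$ attain $L_k$. So some restriction on $k$ in Theorem \ref{main} is necessary. Our proof gives a large $k_0$, and we do not know the least admissible value.

\section{The structure of dense graphs without large books}

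Our proof follows the stability method of Simonovits \cite{Sim}: we first find a rough structure and then compare it with the extremal one. As in \cite{KhNi} and \cite{BN}, the starting point is to count the vertices joined to neither end of an edge.

Let $M>2$ be real and let $G=G(n,m)$ satisfy $bk(G)\leq(1-2/M)n$. Give each vertex weight $M/n$ and each ordered pair of vertices weight $(M/n)^2$. Write $\|U\|$ for the weight of a set $U$, and put $\int_Uf=(M/n)\sum_{u\in U}f(u)$. With $V=V(G)$, set
\[
a(u)=\|\Gamma'(u)\|-1,\qquad I=\int_Va,
\]
so that
\begin{equation}\label{dens}
2m/n^2=1-(M+I)/M^2.
\end{equation}
For every edge $uv$ we have $\|\Gamma'(u)\cup\Gamma'(v)\|\geq2$, that is,
\begin{equation}\label{edge}
\|\Gamma'(u)\cap\Gamma'(v)\|\leq a(u)+a(v).
\end{equation}

Suppose that $a$ has a negative minimum, attained at $u$. Then $\|\Gamma'(u)\|<1$, and $a\geq|a(u)|$ on $\Gamma(u)$ by (\ref{edge}). Hence $I\geq(M-2)|a(u)|$. So in all cases
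\begin{equation}\label{neg}
a\geq-\frac I{M-2},\qquad\int_Va^-\leq\frac I{M-2}.
\end{equation}

Set $\delta=k^{-1/4}$. Call a vertex $u$ \emph{light} if $a(u)\leq\delta$, and let $W$ be the set of the other vertices. A \emph{block} is a maximal independent set of $G-W$ that has weight at least $2/3$. Let $Z$ be the set of vertices lying in no block; thus $W\subseteq Z$.

\begin{theorem}\label{rough}
Suppose that $k<M<k+1$ and $kI\leq0.44$. Then

(i) the blocks are disjoint, and $\|\Gamma'(u)\cap U\|\leq2\delta$ for every block $U$ and every light $u\notin U$;

(ii) both $\|Z\|$ and the sum of $\bigl|1-\|U\|\bigr|$ over all blocks $U$ are at most $(9/4+o(1))kI<1$, and the number of blocks is $k$ or $k+1$;

(iii) $\int_Z\bigl(\|\Gamma'(u)\cap Z\|-2/3\bigr)^+=o(1)$.
\end{theorem}

\begin{proof}
By (\ref{neg}) we have $\int_Va^+=(1+o(1))I$, and so
\begin{equation}\label{heavy}
\|W\|\leq\int_W(1+a)=O(I/\delta)=o(kI).
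\end{equation}

(i) A light vertex $u\notin U$ has a neighbour $v\in U$. As $U\subseteq\Gamma'(v)$, the bound follows from (\ref{edge}). Hence two blocks meet in weight at most $2\delta$. A vertex $v$ in both would have $\|\Gamma'(v)\|\geq4/3-2\delta>1+\delta$, which is impossible.

(ii) Let $N(u)$ be the weight of the ordered adjacent pairs inside $\Gamma'(u)$. Counting the nonadjacent pairs between $\Gamma(u)$ and $\Gamma'(u)$ in two ways, we get
\[
\int_{v\in\Gamma(u)}\|\Gamma'(u)\cap\Gamma'(v)\|=\int_{\Gamma'(u)}(1+a)-(1+a(u))^2+N(u).
\]
By (\ref{edge}), the left side is at most $(M-1-a(u))a(u)+I-\int_{\Gamma'(u)}a$. Therefore
\begin{equation}\label{N}
N(u)\leq Ma(u)+I-2\int_{\Gamma'(u)}a\leq Ma(u)+(1+o(1))I.
\end{equation}

Let $u\in Z$ be light and put $T=\Gamma'(u)\setminus W$, so that $\|T\|=1+o(1)$. By (\ref{edge}), the vertices $v\in T$ with $\|\Gamma'(v)\cap T\|>\|T\|/2+\delta$ form an independent set, and this set contains $u$. Extend it to a maximal independent subset $T_0$ of $T$. Its weight $y$ is less than $2/3$, since $u\in Z$. As in (i), $\|\Gamma'(v)\cap T_0\|\leq2\delta$ for all $v\in T\setminus T_0$. So the ordered nonadjacent pairs in $T$ have weight at most
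\[
y^2+(1-y)\min\{1/2,\,1-y\}+o(1)\leq5/9+o(1).
\]
Thus $N(u)\geq4/9-o(1)$, and (\ref{N}) gives $Ma(u)\geq4/9-o(1)$. Integrating over $Z\setminus W$ and using (\ref{heavy}), we obtain the bound on $\|Z\|$.

If $u$ lies in a block $U$, then (i) gives $N(u)\geq(4/3-4\delta)\|\Gamma'(u)\setminus(U\cup W)\|$. The last weight is at least $(1-\|U\|)^+-a^-(u)-\|\Gamma'(u)\cap W\|$. Integrating over the blocks, and using (\ref{neg}), (\ref{heavy}) and (\ref{N}), we find that
\[
\left(\frac43-4\delta\right)\left(\frac23\sum_U(1-\|U\|)^+-o(kI)\right)\leq\int_VN\leq(2+o(1))kI.
\]
Also $\|U\|-1\leq a$ on $U$, so $\sum_U(\|U\|-1)^+=O(I)$. This proves the second bound. The number of blocks equals $M-\|Z\|+\sum_U(1-\|U\|)$, which lies strictly between $M-1$ and $M+1$. So it is $k$ or $k+1$.

(iii) For light $u\in Z$ let $T_u=(\Gamma'(u)\cap Z)\setminus W$, and let $N_0(u)$ be the weight of the ordered adjacent pairs in $T_u$. By (\ref{edge}), $\int_{Z\setminus W}N_0\leq2\delta\|Z\|^2\leq2\delta$.

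Suppose that $\|T_u\|>2/3$. The vertices $v\in T_u$ with $\|\Gamma(v)\cap T_u\|\leq1/4$ form an independent set, again by (\ref{edge}). This set lies in $Z\setminus W$, so its weight is less than $2/3$. The rest of $T_u$ has weight at most $4N_0(u)$. Hence the integral in (iii) is at most $8\delta+O(\|W\|)=o(1)$.
\end{proof}

\section{A sharp lower bound on the booksize}

We now prove (\ref{lower}) together with its equality case. Let $G$ be as in Theorem \ref{main}, and assume that $bk(G)\leq B_k(x)n$. It suffices to show that $G\in\cH_k(q_k(x))$.

Take $w^*$ from (\ref{wstar}) and put $M=\cM(w^*)$. By Lemma \ref{curve}(ii) we may use the notation of Section 3, and (\ref{dens}) gives $I=\cI(w^*)$.

If $w^*=1$, then $M=k+1$ and $I=0$, so $a\equiv0$ by (\ref{neg}). Then (\ref{edge}) shows that nonadjacency is an equivalence relation with classes of weight $1$, and $G\in\cH_k(0)$. So let $w^*<1$. Now $k<M<k+1$ and $kI\leq0.44$, and Theorem \ref{rough} applies.

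Here is an outline of the argument. We read off from $G$ a parameter $w$, and define a quantity $P\geq0$ that measures how far $G$ is from Example \ref{ex} with $t=w$. We show that if $P>0$, then the point $(M,I)$ lies above the curve $(\cM(t),\cI(t))$. To do so we compare it with the tangent at $t=w$ and use the concavity of the curve. All error terms are $o(P)$, which is why the conclusion is exact.

\step{Step 1. The partition and the parameter $w$.}
Let $V_1,\dots,V_k$ be the $k$ largest blocks, put $s_i=\|V_i\|$, and let $R$ be the set of the remaining vertices. Then $\|R\|<2$. We define $w$ as follows.
\begin{itemize}
\item[(a)] If there are $k$ blocks and $\|R\|\leq0.7$, let $w=\|R\|$.
\item[(b)] If there are $k$ blocks and $\|R\|>0.7$, let $w=2/3$.
\item[(c)] If there is one more block $V_0$, let $w=\|V_0\|$. Then $2/3\leq w<1$.
\end{itemize}
Put $z=\|R\|-w\geq0$; thus $z=0$ unless $w\geq2/3$. Put $\tau_i=(1-s_i)^+$ and $\tau=\max_i\tau_i$. In all three cases
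\begin{equation}\label{tau}
\tau\leq\min\left\{\frac13,\ \frac{10}9(1-w)\right\}.
\end{equation}

Below, $i$ and $j$ are distinct indices in $\{1,\dots,k\}$, and \emph{integrals with no indicated domain are over $R$}. Set
\[
r(u)=\|\Gamma'(u)\cap R\|,\qquad h_i(u)=\|\Gamma'(u)\cap V_i\|/s_i\quad(u\notin V_i).
\]
On $R$ put $h=\sum_ih_i$, so that $h\leq\frac32(1+a)$. On $V_i$ put $e=\sum_{j\neq i}s_jh_j$. Let $a_i$, $E_i$, $Q_i$ and $h_{ij}$ be the averages over $V_i$ of $a$, $e$, $r$ and $h_j$, respectively. Then $Q_i=\int h_i$ and $h_{ij}=h_{ji}$. We write
\[
E=\sum_iE_i=\sum_{i<j}(s_i+s_j)h_{ij}.
\]
On $V_i$ we have $a=s_i-1+e+r$; in particular $e\leq1$ and $s_i\leq1+a_i\leq1+O(I)$. Also
\begin{equation}\label{deg}
a_i=s_i-1+E_i+Q_i,\qquad a=r-1+\sum_is_ih_i\quad\text{on }R.
\end{equation}
If $u\notin V_i$ is light, then its neighbours in $V_i$ have weight at least $1/2$. Theorem \ref{rough}(i), and the average of (\ref{edge}) over these neighbours, give
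\begin{equation}\label{hi}
h_i(u)\leq3\delta,\qquad s_ih_i(u)\leq a(u)+2\int_{V_i}a^+ .
\end{equation}

We claim that
\begin{equation}\label{wlarge}
w\geq w_0\quad\text{and}\quad w^*=O(w).
\end{equation}
Only case (a) needs proof. There $r\leq w$, so the second identity in (\ref{deg}) gives $\sum_iQ_i=\int h\geq w-w^2-O(I)$. Summing the first identity, we get $M-k\leq w^2+O(I)$. Since $M-k\geq(w^*)^2/2$ and $I=O(w^*/k)$, it follows that $w^*=O(w+1/k)$.

It remains to exclude $w<w_0$. In that case $M-k=o(1)$. Summing (\ref{hi}) over $i$ gives $1+a(u)-w\leq ka(u)+O(I)$ for light $u\in R$. Hence $a\geq(1-o(1))/k$ on all of $R$. Counting nonadjacent pairs and using (\ref{turan}), we have
\[
\frac{(M-w)^2}k+2\int(1+a)-w^2\leq M+I\leq\frac{M^2}k+\frac{kM^2}{4n^2}.
\]
As $m>t_k(n)$, the set $R$ is nonempty, so $w\geq M/n$. Since $n\geq k^4$, the last term is $o(w/k)$. Therefore $(2-o(1))w/k\leq2\int a\leq w^2+o(w/k)$, contradicting $w<3/(2k)$. This proves (\ref{wlarge}).

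Set $\varepsilon=\max\{1-w,\,1-w^*\}>0$. By Lemma \ref{curve}(i) and (\ref{wlarge}), $kI=O(\varepsilon w)$. Theorem \ref{rough}(ii) and (\ref{deg}) now give
\begin{equation}\label{apriori}
\sum_i|1-s_i|+E+\sum_iQ_i=O(\varepsilon w),\qquad z=O(\varepsilon),
\end{equation}
while (\ref{hi}) and (\ref{heavy}) give
\begin{equation}\label{small}
h_{ij}=O(\varepsilon/k),\qquad Q_i=O(I/\delta)=o(\varepsilon w).
\end{equation}
From now on $s,q,\alpha,\alpha_0,\kappa$ denote the values of these functions at $t=w$. By Lemma \ref{curve}(i), (\ref{model2}) and (\ref{model3}),
\begin{gather*}
q,\ \alpha_0=O(\varepsilon/k),\qquad0\leq1-s=O(\varepsilon w/k),\qquad\alpha=O(\varepsilon/k^2),\\
kq=1-w+O(1/k),\qquad k\alpha_0=1-w^2+O(1/k).
\end{gather*}
We use these estimates without further mention.

\step{Step 2. The quantity $P$.}
For $u\in V_i$ and $v\in V_j$ put
\[
\sigma(u,v)=a(u)+a(v)-s_jh_j(u)-s_ih_i(v)-\|\Gamma'(u)\cap\Gamma'(v)\cap R\|,
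\]
and for $u\in R$ and $v\in V_i$ put
\[
\sigma(u,v)=a(u)+a(v)-s_ih_i(u)-\|\Gamma'(u)\cap\Gamma'(v)\cap R\|.
\]
By (\ref{edge}), $\sigma\geq0$ on edges. Write $\langle\cdot\rangle_{ij}$ for the average over $V_i\times V_j$, and let $\sigma_{ij}=\langle\sigma\rangle_{ij}$. For $u\in R$ let $\sigma_i(u)$ be the average of $\sigma(u,\cdot)$ over $V_i$, and let $\gamma_i(u)=\int_{\Gamma(u)\cap R}h_i$. Then
\begin{equation}\label{sig}
\sigma_{ij}=a_i+a_j-(s_i+s_j)h_{ij}-\int h_ih_j,\qquad
\sigma_i=a+a_i-s_ih_i-Q_i+\gamma_i.
\end{equation}
On $R$ put $g=w-r$, so that $-2\leq g\leq w$ and $\|\Gamma(u)\cap R\|=g(u)+z$. Define
\[
S_1=\sum_{i<j}\langle\sigma^+\rangle_{ij},\qquad S_0=\sum_i\int\sigma_i^+,\qquad D=\int g^+,
\]
\[
P=S_0+S_1+D+z+\varepsilon E.
\]

We first show that $P$ controls the large values of $a$. For $u\in V_i$, the sum over $j\neq i$ of the averages of $\sigma(u,\cdot)$ on $V_j$ equals
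\[
(k-1)a(u)-e(u)+\sum_{j\neq i}\Bigl(a_j-s_ih_{ij}-\int_{\Gamma'(u)\cap R}h_j\Bigr).
\]
Since $e\leq a+1-s_i$, this is at least $(k-2)a(u)-O(\varepsilon)$ by (\ref{apriori}). Similarly, (\ref{deg}) and (\ref{sig}) give $\sum_i\sigma_i\geq(k-1)a-g-O(\varepsilon)$ on $R$. Hence, for a suitable absolute constant $K$, the function $\xi=(a-K\varepsilon/k)^+$ satisfies
\begin{equation}\label{xi}
\int_V\xi=O(P/k).
\end{equation}
Note that $|a|\leq\xi+O(\varepsilon/k)$ everywhere. On $W$ we have $\delta<a\leq2\xi$ and $1+a\leq M$. Therefore
\begin{equation}\label{W}
\int_W(1+a)=o(P),\qquad\int_W(1+a)^2=O(P).
\end{equation}
As $h=O(1)$ on $R\setminus W$, it follows that
\begin{equation}\label{gam}
\sum_i\int\gamma_i=\int h(g+z)=O(P).
\end{equation}

We shall also need the estimate
\begin{equation}\label{gneg}
\int g^-=o(wP).
\end{equation}
In case (a), $g^-=0$. In case (b), $z>1/30$, and (\ref{gneg}) follows from Theorem \ref{rough}(iii). In case (c), $z=\|Z\|$, and the nonadjacent pairs in $Z\times V_0$ have weight at most $2\delta z+\int_W(1+a)=o(P)$. Now $\int g^-$ is at most twice this weight plus the integral in Theorem \ref{rough}(iii). That integral vanishes unless $z>2/3$, so it is $o(z)$, and (\ref{gneg}) holds.

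\step{Step 3. Nonadjacent pairs contribute little.}
We claim that
\begin{equation}\label{signeg}
\sum_{i<j}\langle\sigma^-\rangle_{ij}=o(P),\qquad\sum_i\int\sigma_i^-=o(P).
\end{equation}

For $u\in V_i$ and $v\in V_j$, (\ref{hi}) gives $\sigma(u,v)\geq-r(u)-O(I)$. As $\sigma^-$ vanishes on edges, the first sum is $O(IE+\sum_i\int_{V_i}er)$. At a vertex of $V_i$ with $e>E_i$ we have
\[
r=Q_i+(E_i-e)+a-a_i\leq\xi+o(\varepsilon)
\]
by (\ref{small}). Hence $er\leq E_ir+\xi+o(\varepsilon)e$ throughout $V_i$. Since $r$ has average $Q_i=o(\varepsilon)$ on $V_i$, we get $\sum_i\int_{V_i}er\leq o(\varepsilon E)+\int_V\xi=o(P)$. This proves the first estimate.

On $W$ we have $\sum_i\sigma_i^-=O(1+a)$ by (\ref{sig}), so $W$ contributes $o(P)$ to the second sum. Now fix a light $u\in R$. For $v\in V_i$ we may write $\sigma(u,v)=f+y(v)$, where
\[
f=a(u)+s_i-1-s_ih_i(u),\qquad y(v)=e(v)+\|\Gamma(u)\cap\Gamma'(v)\cap R\|\geq0.
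\]
The average of $y$ is $\bar y=E_i+\gamma_i(u)$. Averaging over the neighbours of $u$ only, we get $f+\bar y/(1-h_i(u))\geq0$. Consequently
\[
\sigma_i(u)=f+\bar y\geq-2h_i(u)\bar y\geq-2h_i(u)E_i-6\delta\gamma_i(u).
\]
So the light vertices contribute at most $2\sum_iQ_iE_i+6\delta\sum_i\int\gamma_i$. This is $o(P)$ by (\ref{small}) and (\ref{gam}), proving (\ref{signeg}).

\step{Step 4. The deviations from Example \ref{ex}.}
Put $y_i=s_i-s$ and $c_i=a_i-\alpha$. On $R$ put $c=a-\alpha_0$, $\eta_i=h_i-q$ and $\eta=\sum_i\eta_i$. Subtracting (\ref{model1}) and (\ref{model2}) from (\ref{deg}) and (\ref{sig}), we obtain the identities
\begin{align}
c_i&=y_i+E_i+\int\eta_i+zq,\label{A1}\\
c&=s\eta-g+\sum_iy_ih_i,\label{A2}\\
c_i+c_j&=\sigma_{ij}+(s_i+s_j)h_{ij}+\int(h_ih_j-q^2)+zq^2,\label{A3}\\
c+c_i&=\sigma_i+s\eta_i+\int\eta_i+y_ih_i+zq-\gamma_i.\label{A4}
\end{align}
Set $F=P+E$ and
\[
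Y=\sum_i|y_i|,\qquad H=\sum_i\int|\eta_i|,\qquad C_1=\sum_i|c_i|,\qquad C_0=\int|c|.
\]
We claim that
\begin{equation}\label{norms}
Y+H+kC_0+kC_1=O(F).
\end{equation}

By (\ref{small}), $\sum_i\int|y_i|h_i=o(\varepsilon wY)$. So (\ref{A2}) and (\ref{gneg}) give $\int|\eta|=O(F+C_0)+o(Y)$. Summing (\ref{A4}) over $i$, and using (\ref{gam}) and (\ref{signeg}), we then get
\[
kC_0=O(F+C_1+C_0)+o(Y).
\]
If $\psi=s\eta_i+\int\eta_i$, then $\int\psi=(s+\|R\|)\int\eta_i$, and so $\int|\eta_i|=O(\int|\psi|)$. Thus (\ref{A4}) and (\ref{A1}) give
\[
H=O(F+C_1+kC_0)+o(Y),\qquad Y=O(F+C_1+H).
\]
Together these three bounds show that $Y+H+kC_0=O(F+C_1)$.

Next, $h_ih_j-q^2=\eta_ih_j+q\eta_j$, so
\[
\sum_{i<j}|h_ih_j-q^2|\leq(h+1)\sum_i|\eta_i|\leq(h+1)^2.
\]
We use the first bound on $R\setminus W$ and the second on $W$. By (\ref{W}), the integral of the left side is $O(H+P)$. Averaging the inequality $2|c_i|\leq|c_i+c_j|+|c_i+c_l|+|c_j+c_l|$ over distinct $i,j,l$ shows that $(k-1)C_1\leq3\sum_{i<j}|c_i+c_j|$. Hence (\ref{A3}) gives $kC_1=O(F+H)=O(F+C_1)$, and (\ref{norms}) follows.

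Put $A=\sum_ic_i$ and $J=\int c$. Since $\varepsilon F\leq2P$, (\ref{norms}) implies
\begin{equation}\label{errs}
\varepsilon Y,\ \varepsilon H=O(P),\qquad\varepsilon C_0,\ \varepsilon C_1=O(P/k),\qquad\sum_i\int|y_i|h_i=o(wP).
\end{equation}
In particular $\varepsilon A$ and $\varepsilon J$ are $o(P)$. Integrating (\ref{A2}) and using (\ref{gneg}), we get
\begin{equation}\label{eta}
\int\eta=D+J+o(wP).
\end{equation}
As $M-\cM(w)=\sum_iy_i+z$, summing (\ref{A1}) yields
\begin{equation}\label{mass}
M-\cM(w)=A-J-E-D+wz+o(wP).
\end{equation}

\step{Step 5. Three inequalities.}
We now prove that
\begin{align}
(k-1)A&\geq S_1+E+(1-w)D-o(P),\label{B1}\\
(k-2)J+A&\geq S_0+wD-o(P),\label{B2}\\
(k-1)(I-\cI(w))&\geq(k-1)(A+J)+(1-w^2)z-\tau(2S_1+E)-o(P).\label{B3}
\end{align}

Summing (\ref{A3}) over $i<j$ and using (\ref{signeg}), we have
\[
(k-1)A\geq S_1+E+(k-1)q\int\eta+\frac12\int\eta^2-\frac12\sum_i\int\eta_i^2-o(P).
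\]
On $R\setminus W$ we have $\sum_i|\eta_i|=O(1)$, and $|\eta_i|=O(\varepsilon/k+\xi)$ by (\ref{hi}). On $W$ we have $\sum_i\eta_i^2=O(1+a)$. Hence $\sum_i\int\eta_i^2=o(P)$ by (\ref{xi}), (\ref{W}) and (\ref{errs}). By (\ref{eta}), $(k-1)q\int\eta=(1-w)D+o(P)$. This proves (\ref{B1}).

Next sum (\ref{A4}) over $i$ and integrate. By (\ref{gam}), $\sum_i\int\gamma_i=\int(kq+\eta)(g+z)$. The terms containing $z$ on the right cancel, and we are left with
\[
kJ+\|R\|A=S_0+(s+w)\int\eta-kq\int g-\int g\eta+o(P).
\]
Since $|c|\leq\xi+O(\varepsilon/k)$, we have $\int|gc|=o(P)$. So (\ref{A2}), (\ref{errs}) and (\ref{gneg}) give
\[
\int g\eta=\int g^2+o(P)\leq wD+o(P).
\]
Both $\|R\|-1$ and $s+w-2$ are $O(\varepsilon)$. Using (\ref{eta}), we conclude that
\[
kJ+A\geq S_0+2J+(1+w)D-(1-w)D-wD-o(P),
\]
which is (\ref{B2}).

For (\ref{B3}) we start from the identity
\[
I-\cI(w)=A+J-\sum_i(1-s_i)c_i+\alpha\sum_iy_i+\alpha_0z.
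\]
Here $k\alpha Y=o(P)$ and $k\sum_i(s_i-1)^+|c_i|=O(kIC_1)=o(P)$. So it suffices to show that $(k-1)\sum_i\tau_ic_i\leq\tau(2S_1+E)+o(P)$. As $\sum_i\tau_i=O(\varepsilon)$,
\[
\sum_{i<j}(\tau_i+\tau_j)(c_i+c_j)=(k-2)\sum_i\tau_ic_i+A\sum_i\tau_i=(k-1)\sum_i\tau_ic_i+o(P).
\]
We substitute (\ref{A3}) on the left and treat its four terms in turn. The first contributes at most $2\tau S_1$, and the last contributes $o(z)$.

For the second term, note that $\tau_i\leq1-s+|y_i|$, whence
\[
\tau_i+\tau_j\leq\tau+\min\{\tau_i,\tau_j\}\leq\tau+(1-s)+\delta\varepsilon+\frac{|y_iy_j|}{\delta\varepsilon}.
\]
By (\ref{small}), this term contributes at most $\tau E+o(\varepsilon E)+O(Y^2/(k\delta))$. We have $Y=O(\varepsilon)$ by (\ref{apriori}), so $Y^2=O(P)$ by (\ref{errs}). Thus the contribution is at most $\tau E+o(P)$.

The third term contributes at most
\[
\int h\sum_i\tau_i|\eta_i|+qH\sum_i\tau_i=O\Bigl(\sum_i\tau_i\int|\eta_i|\Bigr)+o(P),
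\]
where we used (\ref{W}) on $W$. Since $\int|\eta_i|\leq Q_i+2q=o(\varepsilon)$, the last sum is at most $(1-s)H+o(\varepsilon Y)=o(P)$. This proves (\ref{B3}).

\step{Step 6. Comparison with the tangent.}
By the definition of $\kappa$, the quantity
\[
\Delta=(k-1)\bigl(I-\cI(w)\bigr)-(\kappa-1)\bigl(M-\cM(w)\bigr)
\]
is $k-1$ times the height of $(M,I)$ above the tangent at $t=w$. Since $\kappa=O(1/w)$, (\ref{mass}) and (\ref{B3}) give
\begin{align*}
\Delta\geq{}&(k-\kappa)A+(k-2+\kappa)J+(\kappa-1)(E+D-wz)\\
&+(1-w^2)z-\tau(2S_1+E)-o(P).
\end{align*}
Let $\nu=\kappa/(k-2)$. Lemma \ref{curve}(iv) and (\ref{wlarge}) show that $0\leq\nu\leq3/5+o(1)$. The first two terms on the right equal
\[
(1-\nu)(k-1)A+(1+\nu)\bigl((k-2)J+A\bigr).
\]
Applying (\ref{B1}) and (\ref{B2}), we obtain
\begin{align*}
\Delta\geq{}&S_0+(1-\nu-2\tau)S_1+(\kappa-\nu-\tau)E+(\kappa-\nu)D\\
&+(1+w-w^2-\kappa w)z-o(P).
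\end{align*}

Let us check the coefficients, using Lemma \ref{curve}(iv) and (\ref{tau}). If $w\geq k^{-1/2}$, then $\nu=o(1)$; otherwise $\tau=o(1)$ by (\ref{apriori}). In both cases the coefficient of $S_1$ exceeds $1/4$. Next, $\kappa-\nu\geq(3/2-o(1))(1-w)$, so the coefficient of $E$ is at least $(1-w)/4$. If $z>0$, then $w\geq2/3$, and the coefficient of $z$ is $w+(1-w^2)/4+o(1)>1/2$. Finally, the coefficient of $D$ is nonnegative, and it exceeds $1/4$ if $w\leq0.7$. If $w>0.7$, we are in case (c), where $g\leq0$ on $V_0$ and hence $D\leq z$. Altogether,
\begin{equation}\label{final}
S_0+S_1+D+z+(1-w)E-4\Delta\leq o(P).
\end{equation}

On the other hand, $(M,I)=(\cM(w^*),\cI(w^*))$. Since $\kappa'\leq-1$ and $\cM'(t)\geq t$ on $[w_0,1]$,
\[
\Delta=\int_w^{w^*}\bigl(\kappa(t)-\kappa(w)\bigr)\cM'(t)\,dt\leq0.
\]
If $1-w<\varepsilon/2$, then $w>1/2$ and $w-w^*>\varepsilon/2$, and the same formula gives
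\[
-\Delta\geq\int_{w-\varepsilon/4}^w(w-t)\,t\,dt\geq\frac{\varepsilon^2}{128}.
\]
As $E=O(\varepsilon)$, in every case we have $\varepsilon E=O((1-w)E-\Delta)$. So $P$ is at most an absolute constant times the left side of (\ref{final}). Thus $P=o(P)$, and since $k$ is large, $P=0$.

It follows that $E=z=D=S_1=0$, and then $Y=H=0$ by (\ref{norms}). Hence $\|R\|=w$ and $\|V_i\|=s$, so $M=\cM(w)$ and $w=w^*$. Since $g+z\leq0$, the set $R$ is independent. The classes $V_i$ are completely joined to each other, and $h_i\equiv q$ on $R$.

Finally, $S_1=0$ forces equality in (\ref{edge}) for all $u\in V_i$ and $v\in V_j$. The common neighbourhood of such a pair therefore has weight $M-2=(k-2)s+p^2w$, of which $p^2w$ lies in $R$. Thus $G\in\cH_k(q_k(x))$, with $R$ as its small class, and Theorem \ref{main} is proved.\hfill$\Box$

\end{document}
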